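\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\rlct}{RLCT}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Learning Coefficients of Factor Analysis]{Learning Coefficients of Factor Analysis\\ from Volume Estimates}
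\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The large-sample behavior of the marginal likelihood of a singular statistical model is described by a learning coefficient and its order. Drton, Gross, Kosta, Leykin, McCormack, Sullivant and Windisch gave a formula for the generic values of these invariants in factor analysis. We give a short proof by estimating a volume. The true loading matrix is treated as a variable, and a double counting argument with triangular matrices replaces the computation of a resolution of singularities. The formula was stated for any number of factors, but it does not hold in that generality. We prove it in the whole range in which it is true, and we determine the learning coefficient and its order in all other cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bayesian model selection compares models through their marginal likelihoods. For a sample of size $n$ from a distribution in the model, Watanabe's theory \cite{Wat09} shows that the log-marginal likelihood falls short of the log-likelihood of the true distribution by
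\[
\ell\log n-(m-1)\log\log n,
\]
up to a term that is bounded in probability. The number $\ell$ is the \emph{learning coefficient} and $m$ is its \emph{order}. In a regular model, $\ell$ is half the dimension and $m=1$, which leads to the criterion of Schwarz \cite{Sch78}. In a singular model, both numbers depend on the true distribution. Their generic values along submodels are the input to the singular Bayesian information criterion of Drton and Plummer \cite{DP17}.

The factor analysis model $\mathcal M_k$ with $p\ge1$ observed variables and $k$ factors consists of the centered normal distributions with covariance matrix
\[
\Sigma_k(\psi,\Lambda)=\diag(\psi)+\Lambda\Lambda^T,
\qquad \psi\in\R_{>0}^p,\quad \Lambda\in\R^{p\times k}.
\]
We fix a prior density that is smooth, positive and bounded. Suppose that the true covariance matrix needs only $r\le k$ factors, so that
\[
\Sigma_0=\diag(\psi_0)+LL^T,\qquad \psi_0\in\R_{>0}^p,\quad L\in\R^{p\times r}.
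\]
Since $\mathcal M_r=\mathcal M_p$ for $r\ge p$, we always take $r\le p$. We write $\ell_k(\Sigma_0)$ and $m_k(\Sigma_0)$ for the learning coefficient of $\mathcal M_k$ at $\Sigma_0$ and its order. The main theorem of Drton et al.\ \cite[Theorems~1.1 and~4.8]{DGK25} states that, for generic $L$,
\begin{equation}\label{eq:formula}
\ell_k(\Sigma_0)=\frac{p(k+2)+r(p-k+1)}{4}
\end{equation}
and $m_k(\Sigma_0)=1$.

Some restriction on $(p,k,r)$ is necessary. For $(p,k,r)=(3,2,1)$, formula \eqref{eq:formula} gives $7/2$, whereas the correct value $3$ is found in \cite[Corollary~5.3]{DGK25}. For $(p,k,r)=(2,1,0)$, the singularity is the normal crossing $\lambda_1\lambda_2=0$, which has order two. The right restriction is expressed by the sign of
\[
\Delta\coloneqq\frac{(p-r)(p-k+1)}{2}-p .
\]
Note that the right side of \eqref{eq:formula} equals $p(p+1)/4-\Delta/2$.

\begin{theorem}\label{thm:main}
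Let $0\le r\le\min\{k,p\}$. For all $L$ in a non-empty Zariski open subset of $\R^{p\times r}$ and all $\psi_0\in\R^p_{>0}$, the following holds at $\Sigma_0=\diag(\psi_0)+LL^T$.
\begin{enumerate}
\item[(a)] If $\Delta>0$, or if $\Delta=0$ and $r=k$, then \eqref{eq:formula} holds and $m_k(\Sigma_0)=1$.
\item[(b)] If $\Delta=0$ and $r<k$, then \eqref{eq:formula} holds, with $m_k(\Sigma_0)=2$ for $r\ge1$ and $m_k(\Sigma_0)=p=k+1$ for $r=0$.
\item[(c)] If $\Delta<0$, then $\ell_k(\Sigma_0)=p(p+1)/4$ and $m_k(\Sigma_0)=1$.
\end{enumerate}
\end{theorem}

Part (a) is the assertion of \cite{DGK25}, and parts (b) and (c) show that this assertion fails for all other triples. Part (a) covers every $r\le k$ when $k\le p$ satisfies Ledermann's bound $(k+1)p-\binom k2\le p(p+1)/2$, see \cite{Led37}. Indeed, this bound says that $\Delta\ge0$ for $r=k$, and $\Delta$ is strictly decreasing in $r$.

The argument in \cite{DGK25} transforms the ideal of the fiber over $\Sigma_0$ by a series of substitutions and then examines the charts of a blow-up. One substitution writes $\psi_i-\psi_{0i}$ as a square. It reaches only the orthant $\psi\ge\psi_0$, so the rest of the parameter space still has to be controlled; by (b) and (c), it can change the answer. Blow-ups are also used by Drton, McCormack and Windisch \cite{DMW26} for probabilistic principal component analysis, in a paper that goes on to consider a class of models containing factor analysis. For $r=0$, the equations of the fiber say that the rows of $\Lambda$ are orthogonal, and the complex log canonical threshold of these equations was determined by Xie \cite{Xie26} using Fourier sums.

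Our proof estimates the volume of the set on which $S=\Lambda\Lambda^T-LL^T$ is within $\eps$ of a diagonal matrix. The main idea is to let $L$ vary along with $\Lambda$. A matrix $g$ of determinant one then acts on the pair $(\Lambda,L)$, preserves volume, and sends $S$ to $gSg^T$. Triangular matrices $g$ spread the thin set $|s_{ij}|\le\eps$ over a thick set $|s_{ij}|\lesssim|s_{ii}s_{jj}|^{1/2}$, whose volume can be bounded in a few lines. What remains is a geometric series, whose three regimes correspond to the sign of $\Delta$. The estimate treats all points of the fiber at once and involves no charts or ideals.

The other ingredients are known. Triangular group actions are a classical tool for Wishart distributions \cite{Eat83}. The triangular coordinates of Section~\ref{subsec:triangular} and the easy inequality of Section~\ref{subsec:upper} are volume versions of \cite[Fact~3.5 and Lemma~4.5]{DGK25}. To return from variable to fixed $L$, Fatou's lemma suffices for almost every $L$. To obtain a Zariski open set, we adapt the standard argument for the generic constancy of complex log canonical thresholds, see, e.g., \cite[Appendix~A]{Blu18}. It uses only the existence of a resolution.

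Section~\ref{sec:prelim} collects general facts on thresholds and volumes, and Section~\ref{sec:setup} specializes them to factor analysis. Section~\ref{sec:formula} proves Theorem~\ref{thm:main} for $\Delta>0$. Section~\ref{sec:many} deals with $\Delta\le0$.

\section{Preliminaries on thresholds and volumes}\label{sec:prelim}

Throughout, $\|\cdot\|$ is the largest absolute value of an entry, $\vol$ is Lebesgue measure, and $\eps>0$ is small. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on the dimensions and on fixed maps and sets, but never on $\eps$ or on the scales $\tau_i$ and $\delta$ used below. A property is \emph{generic} if it holds on a non-empty Zariski open set.

\subsection{Volumes of sublevel sets}

We use real log canonical thresholds only through the following description, see \cite[Chapter~4 and Section~7.1]{Wat09}.

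\begin{fact}[Thresholds as volume exponents]\label{fact:volume}
Let $F\not\equiv0$ be a real analytic map near $x\in\R^d$ with $F(x)=0$. The real log canonical threshold $\rlct_x(F)=(\theta,m)$ of the ideal generated by the components of $F$ is the unique pair with
\[
\vol\{w\in W:\|F(w)\|\le\eps\}\asymp\eps^{\theta}\log^{m-1}(1/\eps)
\]
for all sufficiently small neighborhoods $W$ of $x$.
\end{fact}

Pairs are ordered so that a smaller pair corresponds to a larger volume. The next fact holds because a submersion is a projection in suitable local coordinates.

\begin{fact}[Submersions]\label{fact:submersion}
If a smooth map $\Phi:\R^a\to\R^b$ is a submersion at every point of a compact set $K$, then $\vol(K\cap\Phi^{-1}(E))\lesssim\vol(E)$, uniformly over Borel sets $E\subseteq\R^b$.
\end{fact}

\subsection{Generic members of a family}

We recall two standard theorems.

\begin{fact}[Sard's theorem, {\cite[Theorem~9.6.2 and Section~2.8]{BCR98}}]\label{fact:sard}
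The critical values of a regular map from a nonsingular real algebraic variety to $\R^b$ lie in a proper algebraic subset of $\R^b$.
\end{fact}

\begin{fact}[Hironaka's theorem, \cite{Hir64}]\label{fact:hironaka}
Let $P\neq0$ be a polynomial on $\R^d$. There are a nonsingular real algebraic variety $M$ of dimension $d$, a proper surjective regular map $\rho:M\to\R^d$, and finitely many nonsingular hypersurfaces $D_i\subset M$ with normal crossings, such that $\rho$ is injective off $\bigcup_iD_i$, and both $P\circ\rho$ and the Jacobian determinant of $\rho$ are locally units times monomials in local equations of the $D_i$.
\end{fact}

Together they show that a generic member of a family obeys any volume bound that holds on average.

\begin{lemma}\label{lem:slice}
Let $f:\R^a\times\R^b\to\R^N$ be a polynomial map. For generic $y_0\in\R^b$, every compact $\Omega\subset\R^a$ and every open $W\supseteq\Omega\times\{y_0\}$, there is a constant $C$ with
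\[
\vol\{x\in\Omega:\|f(x,y_0)\|\le\eps\}\le C\vol\{(x,y)\in W:\|f(x,y)\|\le C\eps\}.
\]
\end{lemma}

\begin{proof}
We may assume that $f\ne0$ and $b\ge1$. Apply Fact~\ref{fact:hironaka} to $\sum_if_i^2$. By Fact~\ref{fact:sard}, a generic $y_0$ is a regular value of $y\circ\rho$ on $M$ and on every intersection of the $D_i$. At a point over $\Omega\times\{y_0\}$, the components of $y\circ\rho$ and the local equations of the $D_i$ through that point are therefore part of a coordinate system. This gives a coordinate box inside $\rho^{-1}(W)$, with coordinates $(u,y)$, on which
\[
\rho(u,y)=(x(u,y),y),\qquad \|f\circ\rho\|\asymp|u^\kappa|,\qquad |\det(\partial x/\partial u)|\asymp|u^\nu|
\]
for monomials $u^\kappa$ and $u^\nu$. Finitely many such boxes cover $\rho^{-1}(\Omega\times\{y_0\})$. Each contributes at most a constant times $\int_{|u^\kappa|\le C'\eps}|u^\nu|\,du$ to the left side. The monomials do not involve $y$, so integrating over the whole box bounds this integral by the right side, for $C$ large.
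\end{proof}

\section{Volumes for factor analysis}\label{sec:setup}

\subsection{Learning coefficients and off-diagonal entries}

For $\Sigma$ near $\Sigma_0$, the Kullback--Leibler divergence between the corresponding normal distributions is comparable to $\|\Sigma-\Sigma_0\|^2$. Watanabe's invariants therefore take the following form, see \cite{Lin17}, which is also the one used in \cite[Section~3]{DGK25}.

\begin{defn}\label{def:coefficient}
The pair $(2\ell_k(\Sigma_0),m_k(\Sigma_0))$ is the minimum of $\rlct_{(\psi,\Lambda)}(\Sigma_k-\Sigma_0)$ over all $(\psi,\Lambda)\in\R_{>0}^p\times\R^{p\times k}$ with $\Sigma_k(\psi,\Lambda)=\Sigma_0$.
\end{defn}

Put $N=\binom p2$ and $\gamma=(p-k-1)/2$. Then
\begin{equation}\label{eq:identities}
\Delta=(p-r)\gamma-r,\qquad N-\Delta=pr-\binom r2+\frac{(p-r)(k-r)}2,
\end{equation}
and \eqref{eq:formula} reads $2\ell_k(\Sigma_0)=p+N-\Delta$. For a symmetric matrix $S=(s_{ij})$, let $\off(S)=(s_{ij})_{i<j}\in\R^N$. Define
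\[
f(\Lambda,L)=\off(\Lambda\Lambda^T-LL^T),\qquad
V_L(\Omega,\eps)=\vol\{\Lambda\in\Omega:\|f(\Lambda,L)\|\le\eps\},
\]
and let $\Lambda_0=[L\ \ 0]\in\R^{p\times k}$.

\begin{lemma}\label{lem:reduction}
If $V_L(\Omega,\eps)\asymp\eps^\theta\log^{m-1}(1/\eps)$ for every bounded open neighborhood $\Omega$ of $\Lambda_0$, then $2\ell_k(\Sigma_0)=p+\theta$ and $m_k(\Sigma_0)=m$.
\end{lemma}

\begin{proof}
The inequality $\|\Sigma_k(\psi,\Lambda)-\Sigma_0\|\le\eps$ says that $\|f(\Lambda,L)\|\le\eps$ and that $\psi$ lies in a cube of side $2\eps$. The center of this cube is continuous in $\Lambda$ and equals $\psi_0$ at $\Lambda_0$. So the volume in Fact~\ref{fact:volume} is $O(\eps^{p+\theta}\log^{m-1}(1/\eps))$ at every point of the fiber, and it has exactly this order at $(\psi_0,\Lambda_0)$.
\end{proof}

From now on, $\Omega$ is an arbitrary bounded open neighborhood of $\Lambda_0$.

\subsection{Triangular coordinates}\label{subsec:triangular}

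These coordinates are needed only to bound $V_L$ from below. Suppose that the top $r\times r$ block $L_1$ of $L$ is invertible. After multiplying $L$ and the first $r$ columns of $\Lambda$ on the right by the same orthogonal matrix, we may assume that $L_1$ is lower triangular. Let
\[
\cL=\{\Lambda\in\R^{p\times k}:\lambda_{ij}=0\text{ whenever }i\le r\text{ and }j>i\},
\]
and let $\cX$ be the space of skew-symmetric $k\times k$ matrices $X$ with $x_{ij}=0$ for $i,j>r$.

\begin{lemma}\label{lem:triangular}
If the first $r$ rows of $\Lambda_*\in\cL$ are $[L_1\ \ 0]$, then the map $\cL\times\cX\to\R^{p\times k}$, $(\Lambda,X)\mapsto\Lambda e^X$, is a local diffeomorphism at $(\Lambda_*,0)$.
\end{lemma}

\begin{proof}
The dimensions agree, and the differential is $(\dot\Lambda,X)\mapsto\dot\Lambda+\Lambda_*X$. If $\Lambda_*X\in\cL$, then multiplying its first $r$ rows by $L_1^{-1}$ gives $x_{ij}=0$ for $i\le r$ and $j>i$. Hence $X=0$, and the differential is injective.
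\end{proof}

Since $f(\Lambda e^X,L)=f(\Lambda,L)$, there is thus a neighborhood $\Omega'$ of $\Lambda_0$ in $\cL$ with
\begin{equation}\label{eq:restrict}
V_L(\Omega,\eps)\gtrsim\vol_{\cL}\{\Lambda\in\Omega':\|f(\Lambda,L)\|\le\eps\}.
\end{equation}

\section{The formula for the learning coefficients}\label{sec:formula}

\subsection{An upper bound on the learning coefficient}\label{subsec:upper}

One inequality follows by scaling.

\begin{lemma}\label{lem:lower}
If $L_1$ is invertible, then $V_L(\Omega,\eps)\gtrsim\eps^{N-\Delta}$.
\end{lemma}

\begin{proof}
For $\delta>0$, parametrize $\cL$ by
\begin{equation}\label{eq:scaling}
\Lambda=[L+\delta A\ \ \sqrt\delta B],\qquad [A\ \ B]\in\cL.
\end{equation}
Here $A$ has $pr-\binom r2$ free entries and $B$ has $(p-r)(k-r)$. By \eqref{eq:identities}, the Jacobian determinant is $\delta^{N-\Delta}$. Moreover,
\begin{equation}\label{eq:fdelta}
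f(\Lambda,L)=\delta f_\delta(A,B),\qquad f_\delta(A,B)\coloneqq\off(LA^T+AL^T+BB^T+\delta AA^T).
\end{equation}
Take $\delta=\eps$, let $(A,B)$ range over a small fixed ball around the origin on which $\|f_\delta\|\le1$ for all $\delta\le1$, and apply \eqref{eq:restrict}.
\end{proof}

\subsection{Varying the true loading matrix}\label{subsec:average}

For the opposite inequality, we regard $L$ as a variable. Let $\cZ$ be the open set of all $Z=[\Lambda\ \ L]\in\R^{p\times(k+r)}$ such that any $r$ rows of $L$ are linearly independent. Write
\[
S(Z)=(s_{ij})=\Lambda\Lambda^T-LL^T,\qquad\text{so that}\qquad S(gZ)=gS(Z)g^T
\]
for every $g\in\R^{p\times p}$. Let $0<\tau_1\le\dots\le\tau_p$. We first bound the volume of the thick set.

\begin{lemma}\label{lem:thick}
For compact $K\subset\cZ$, the set $R_\tau(K)=\{Z\in K:|s_{ij}|\le p^2\sqrt{\tau_i\tau_j}\text{ for all }i,j\}$ satisfies
\[
\vol R_\tau(K)\lesssim\prod_{j>r}\tau_j^{(k-r)/2}\cdot\prod_{i\le r}\prod_{j\ge i}\sqrt{\tau_i\tau_j}.
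\]
\end{lemma}

\begin{proof}
Let $Z\in R_\tau(K)$ and $j>r$. Expressing row $j$ of $L$ through the first $r$ rows gives a vector $v=e_j-\sum_{i\le r}x_ie_i$ with $v^TL=0$ and $x_i=O(1)$. Then
\[
v^T\Lambda\Lambda^Tv=v^TS(Z)v=O(\tau_j).
\]
So row $j$ of $\Lambda$ is bounded and lies within $O(\sqrt{\tau_j})$ of the span of the first $r$ rows of $\Lambda$. Given these rows, it is confined to a set of volume $O(\tau_j^{(k-r)/2})$. This accounts for the first product.

Now fix $\Lambda$. For $i\le r$ and $j\ge i$, the entry $(LL^T)_{ij}$ is confined to an interval of length $O(\sqrt{\tau_i\tau_j})$. If $L_2$ denotes the last $p-r$ rows of $L$, these entries form the map $L\mapsto(L_1L_1^T,L_2L_1^T)$, whose first component takes values in the symmetric matrices. It is a submersion wherever $L_1$ is invertible, so Fact~\ref{fact:submersion} gives the second product.
\end{proof}

The next lemma is the heart of the proof.

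\begin{lemma}\label{lem:thin}
For compact $K\subset\cZ$, let $E_\tau$ be the set of all $Z\in K$ with
\[
|s_{ij}|\le\eps\ \text{ for } i\ne j,\qquad \tau_i/2<\max\{|s_{ii}|,\eps\}\le\tau_i\ \text{ for all } i.
\]
Then
\[
\vol E_\tau\lesssim\eps^N\prod_{i\le r}\tau_i\prod_{j>r}\tau_j^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1]$ such that the compact set $K'=\{gZ:Z\in K,\ \|g-I\|\le\eta\}$ lies in $\cZ$. Let $G$ be the set of upper triangular matrices $g$ with unit diagonal and
\[
|g_{ij}|\le\eta\sqrt{\tau_i/\tau_j}\qquad(i<j),
\]
viewed as a box in $\R^N$. These matrices and their inverses are uniformly bounded, and $Z\mapsto gZ$ preserves volume. On $E_\tau$ we have $|s_{ab}|\le\sqrt{\tau_a\tau_b}$ for all $a,b$, and so $|g_{ia}s_{ab}g_{jb}|\le\sqrt{\tau_i\tau_j}$. Hence $gE_\tau\subseteq R_\tau(K')$ for all $g\in G$.

We claim that two of these translates meet only if the two matrices are close. Suppose that $gZ=g'Z'$ with $g,g'\in G$ and $Z,Z'\in E_\tau$. The matrix $h=(g')^{-1}g$ is upper triangular with unit diagonal, and
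\[
h\,S(Z)=S(Z')\,h^{-T}.
\]
Compare the entries in a position $i<j$. On the left we have $h_{ij}s_{jj}+O(\eps)$. On the right we have $O(\eps)$, because $h^{-T}$ is lower triangular. Thus $h_{ij}s_{jj}=O(\eps)$, and since also $h_{ij}\eps=O(\eps)$, we get $h_{ij}=O(\eps/\tau_j)$. From $g-g'=g'(h-I)$ we conclude that
\[
g_{ij}-g'_{ij}=O(\eps/\tau_j)\qquad(i<j).
\]

By Fubini's theorem,
\[
\vol G\cdot\vol E_\tau=\int_{R_\tau(K')}\vol\{g\in G:Y\in gE_\tau\}\,dY
\lesssim\vol R_\tau(K')\prod_{i<j}\frac{\eps}{\tau_j}.
\]
Dividing by $\vol G\asymp\prod_{i<j}\sqrt{\tau_i/\tau_j}$ gives
\[
\vol E_\tau\lesssim\eps^N\vol R_\tau(K')\prod_{i<j}(\tau_i\tau_j)^{-1/2}.
\]
Insert Lemma~\ref{lem:thick}. The pairs $i<j$ with $i\le r$ cancel, leaving $\prod_{i\le r}\tau_i$. Each index $j>r$ lies in $p-r-1$ of the other pairs, so $\tau_j$ has exponent $(k-r)/2-(p-r-1)/2=-\gamma$.
\end{proof}

\subsection{Summing over scales}

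Define
\[
\omega(\eps)=
\begin{cases}
\eps^{-\Delta}&\text{if }\Delta>0,\\
\log(1/\eps)&\text{if }\Delta=0\text{ and }r\ge1,\\
\log^{p-1}(1/\eps)&\text{if }\Delta=0\text{ and }r=0,\\
1&\text{if }\Delta<0.
\end{cases}
\]

\begin{prop}\label{prop:average}
For compact $K\subset\cZ$, we have $\vol\{Z\in K:\|f(Z)\|\le\eps\}\lesssim\eps^N\omega(\eps)$.
\end{prop}

\begin{proof}
Enlarge $K$ so that it is invariant under permutations of the rows. At the cost of a factor $p!$, we may then assume that $|s_{11}|\le\dots\le|s_{pp}|$. Such points are covered by the sets $E_\tau$, where $\tau_1\le\dots\le\tau_p$ range over $T=\{\eps,2\eps,4\eps,\dots\}\cap(0,C]$ and $C$ depends only on $K$. We sum the bound of Lemma~\ref{lem:thin} by geometric series.

If $\gamma>0$, then $r<p$, and we fix $\delta=\tau_{r+1}$. The sum over each $\tau_i\le\delta$ with $i\le r$ is $O(\delta)$, and the sum over each $\tau_j\ge\delta$ with $j>r+1$ is $O(\delta^{-\gamma})$. Up to a constant, the total is at most
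\begin{equation}\label{eq:series}
\eps^N\sum_{\delta\in T}\delta^{\,r-(p-r)\gamma}=\eps^N\sum_{\delta\in T}\delta^{-\Delta}\lesssim\eps^N\omega(\eps).
\end{equation}
This includes all cases with $\Delta>0$.

If $\gamma\le0$ and $(r,\gamma)\ne(0,0)$, then all exponents of the $\tau_i$ are non-negative and that of $\tau_1$ is positive. Summing over $\tau_1,\dots,\tau_{p-1}$ in this order gives \eqref{eq:series} again, now with $\delta=\tau_p$.

If $r=\gamma=0$, then each term equals $\eps^N$. Here $k=p-1$, so $S=\Lambda\Lambda^T$ is singular and cannot be strictly diagonally dominant. Hence $E_\tau$ is empty unless $\tau_1\le2p\eps$, which leaves $O(\log^{p-1}(1/\eps))$ terms.
\end{proof}

\begin{cor}\label{cor:upper}
For generic $L$ and every $\Omega$, we have $V_L(\Omega,\eps)\lesssim\eps^N\omega(\eps)$.
\end{cor}

\begin{proof}
For generic $L$, the set $\overline\Omega\times\{L\}$ has an open neighborhood $W$ with compact closure in $\cZ$. Combine Lemma~\ref{lem:slice} with Proposition~\ref{prop:average}.
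\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Delta>0$]
Lemma~\ref{lem:lower} and Corollary~\ref{cor:upper} give $V_L(\Omega,\eps)\asymp\eps^{N-\Delta}$. By Lemma~\ref{lem:reduction}, $2\ell_k(\Sigma_0)=p+N-\Delta$ and $m_k(\Sigma_0)=1$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:slice} can be skipped if one is content with almost every $L$. By Proposition~\ref{prop:average} and Fatou's lemma, $\liminf_{\eps\to0}V_L(\Omega,\eps)/(\eps^N\omega(\eps))$ is finite for almost every $L$ and all $\Omega$. In view of Fact~\ref{fact:volume}, this gives the same bound on the local thresholds as Corollary~\ref{cor:upper}.
\end{remark}

\section{Models with many factors}\label{sec:many}

We now assume that $\Delta\le0$. In this range, the fiber contains points at which the parametrization is a submersion, and these points determine the answer.

\subsection{A regular point of the fiber}

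Let $\bar k=\min\{k,p\}$. Let $B_*\in\R^{p\times(k-r)}$ have the columns $e_{r+1},\dots,e_{\bar k}$, followed by zero columns if $k>p$. As $B_*B_*^T$ is diagonal, $\Lambda_*=[L\ \ B_*]$ is a zero of $f(\cdot,L)$.

\begin{lemma}\label{lem:regular}
If $\Delta\le0$ and $L$ is generic, then $\Phi:\Lambda\mapsto\off(\Lambda\Lambda^T)$ is a submersion at $\Lambda_*$.
\end{lemma}

\begin{proof}
The condition is Zariski open, so it is enough to exhibit one $L$. Put $c=p-\bar k$. We have $r\ge\binom c2$, since for $c\ge2$ the assumption $\Delta\le0$ gives $r\ge(p-r)(c-1)/2\ge c(c-1)/2$. So we can choose $v_1,\dots,v_r$ in the span of $e_{\bar k+1},\dots,e_p$ such that every $e_a+e_b$ with $\bar k<a<b\le p$ is among them. Let $L$ have the columns $e_i+v_i$.

A linear form on $\R^N$ can be written as $\off(S)\mapsto\trace(HS)$, where $H$ is symmetric with zero diagonal. It annihilates the image of the differential of $\Phi$ at $\Lambda_*$ exactly when $H\Lambda_*=0$. In this case $He_i=-Hv_i$, and for $v_i=e_a+e_b$ we get
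\[
0=h_{ii}=v_i^THv_i=2h_{ab}.
\]
Thus the bilinear form $H$ vanishes on the span of $e_{\bar k+1},\dots,e_p$. Together with the columns of $\Lambda_*$, which lie in the kernel of $H$, these vectors span $\R^p$. Hence $H=0$.
\end{proof}

\subsection{The remaining learning coefficients}

Two further volume bounds complete the proof.

\begin{lemma}\label{lem:log}
If $\Delta\le0$ and $L$ is generic, then $V_L(\Omega,\eps)\gtrsim\eps^N$. If moreover $\Delta=0$ and $r<k$, then $V_L(\Omega,\eps)\gtrsim\eps^N\log(1/\eps)$.
\end{lemma}

\begin{proof}
The rotation of $L$ in Section~\ref{subsec:triangular} preserves the conclusion of Lemma~\ref{lem:regular}. By Lemma~\ref{lem:triangular}, the restriction of $\Phi$ to $\cL$ is also a submersion at $\Lambda_*$. Its differential is that of the map $f_0$ from \eqref{eq:fdelta} at the zero $(0,B_*)$. Fix a bounded open neighborhood $P$ of this zero in $\cL$. By the implicit function theorem with parameter $\delta$, there is a $\delta_0>0$ such that
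\[
\vol_{\cL}\{(A,B)\in P:\|f_\delta(A,B)\|\le t\}\gtrsim t^N
\]
uniformly for $0\le\delta\le\delta_0$ and $0<t\le1$. After decreasing $\delta_0$, the image $P_\delta$ of $P$ under \eqref{eq:scaling} lies in $\Omega'$ for all $\delta\le\delta_0$. For $\eps\le\delta\le\delta_0$, we obtain
\[
\vol_{\cL}\{\Lambda\in P_\delta:\|f(\Lambda,L)\|\le\eps\}\gtrsim\delta^{N-\Delta}(\eps/\delta)^N=\eps^N\delta^{-\Delta}.
\]
Taking $\delta=\delta_0$ and using \eqref{eq:restrict} proves the first claim.

If $\Delta=0$ and $r<k$, then also $r<p$, so $\|B_*\|=1$. Choose $P$ inside $\{1/2<\|B\|<2\}$. The sets $P_\delta$ for $\delta=16^{-n}\in[\eps,\delta_0]$, with $n$ an integer, are then disjoint, and their number is of order $\log(1/\eps)$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
If $r=0$ and $k=p-1\ge1$, then $V_L(\Omega,\eps)\gtrsim\eps^N\log^{p-1}(1/\eps)$.
\end{lemma}

\begin{proof}
We choose the rows $\lambda_1,\dots,\lambda_p\in\R^{p-1}$ of $\Lambda$ one after another. Let $u_1,\dots,u_{p-1}$ be the Gram--Schmidt orthonormalization of the first $p-1$ rows, and let $t_i=\lambda_i\cdot u_i$. We require that
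\[
\eps^{1/2}\le t_i\le\eps^{1/4}\quad(i<p),\qquad |\lambda_j\cdot u_i|\le\frac{\eps}{p\,t_i}\quad(i<j).
\]
Then $\Lambda\in\Omega$ for small $\eps$. For $i<j$, each term of $\lambda_i\cdot\lambda_j=\sum_{a\le i}(\lambda_i\cdot u_a)(\lambda_j\cdot u_a)$ has absolute value at most $\eps/p$, so $\|f\|\le\eps$. The component of $\lambda_i$ orthogonal to the earlier rows has length $t_i$ and lies in a space of dimension $p-i$. In polar coordinates, our set has volume comparable to
\[
\prod_{i=1}^{p-1}\int_{\eps^{1/2}}^{\eps^{1/4}}\Big(\frac{\eps}{t_i}\Big)^{p-i}t_i^{\,p-i-1}\,dt_i\asymp\eps^N\log^{p-1}(1/\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Delta\le0$]
In cases (b) and (c), Corollary~\ref{cor:upper} and Lemmas~\ref{lem:log} and~\ref{lem:diagonal} give $V_L(\Omega,\eps)\asymp\eps^N\omega(\eps)$.

It remains to treat $\Delta=0$ and $r=k$. By Lemma~\ref{lem:regular}, the image of $\Phi$ has an interior point, so it is not contained in a proper algebraic subset of $\R^N$. By Fact~\ref{fact:sard}, $\Phi(L)$ is therefore a regular value of $\Phi$ for generic $L$. Fact~\ref{fact:submersion} gives $V_L(\Omega,\eps)\lesssim\eps^N$, and Lemma~\ref{lem:lower} gives the reverse bound.

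In each case, Lemma~\ref{lem:reduction} yields $2\ell_k(\Sigma_0)=p+N=p(p+1)/2$ and the stated order.
\end{proof}

\begin{thebibliography}{DGK{\etalchar{+}}25}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[Blu18]{Blu18}
H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018), 820--849; arXiv:1606.08894.

\bibitem[DGK+25]{DGK25}
M.~Drton, E.~Gross, D.~Kosta, A.~Leykin, A.~McCormack, S.~Sullivant, and D.~Windisch, \emph{Singular learning theory for factor analysis}, arXiv:2511.15419.

\bibitem[DMW26]{DMW26}
M.~Drton, A.~McCormack, and D.~Windisch, \emph{Asymptotics for model selection in probabilistic principal component analysis}, arXiv:2608.23513.

\bibitem[DP17]{DP17}
M.~Drton and M.~Plummer, \emph{A Bayesian information criterion for singular models}, J. R. Stat. Soc. Ser. B \textbf{79} (2017), 323--380.

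\bibitem[Eat83]{Eat83}
M.~L.~Eaton, \emph{Multivariate statistics: a vector space approach}, Wiley, New York, 1983.

\bibitem[Hir64]{Hir64}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[Led37]{Led37}
W.~Ledermann, \emph{On the rank of the reduced correlational matrix in multiple-factor analysis}, Psychometrika \textbf{2} (1937), 85--93.

\bibitem[Lin17]{Lin17}
S.~Lin, \emph{Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals}, J. Algebr. Stat. \textbf{8} (2017), 22--55.

\bibitem[Sch78]{Sch78}
G.~Schwarz, \emph{Estimating the dimension of a model}, Ann. Statist. \textbf{6} (1978), 461--464.

\bibitem[Wat09]{Wat09}
S.~Watanabe, \emph{Algebraic geometry and statistical learning theory}, Cambridge University Press, Cambridge, 2009.

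\bibitem[Xie26]{Xie26}
Y.~Xie, \emph{Sharp FRS and singularity thresholds for off-diagonal Gram maps}, arXiv:2610.02585.

\end{thebibliography}

\end{document}
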